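\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\Ql{{\overline{\mathbb Q}_\ell}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cI{{\mathcal I}}
\def\bK{{\mathbf K}}
\def\one{{\mathbf 1}}
\def\SL{{\mathrm{SL}}}
\def\SO{{\mathrm{SO}}}
\def\Sp{{\mathrm{Sp}}}
\def\Ad{{\mathrm{Ad}}}
\def\Id{{\mathrm{Id}}}
\def\id{{\mathrm{id}}}
\def\op{{\mathrm{op}}}
\def\der{{\mathrm{der}}}
\def\Sl{{\mathrm{Sl}}}
\def\Kl{{\mathrm{Kl}}}
\def\Spr{{\mathrm{Spr}}}
\def\pH{{{}^p\!H^0}}
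\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FT}{FT}

\title[Parabolic Gluing and Fourier Inversion]{Parabolic Kazhdan-Laumon Gluing and Fourier Inversion on Paraspherical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over $\F_q$, and let $M$ be a Levi subgroup. For any two parabolics $P$, $P'$ with Levi factor $M$, we define a Fourier transform from $\ell$-adic sheaves on $G/U(P)$ to $\ell$-adic sheaves on $G/U(P')$. Its kernel is the intermediate extension to $G$ of a Braverman-Kazhdan $\gamma$-sheaf. We prove, in every characteristic, that these transforms are right $t$-exact and form a Kazhdan-Laumon gluing datum. This establishes Slipper's parabolic Kazhdan-Laumon conjecture with a corrected kernel, and we show that a correction is needed already for $\SL_3$. The correction has no effect on ``regular'' sheaves and functions, so we also obtain Fourier inversion for Slipper's original transform, for every $G$ and $P$. The case of orthogonal groups recovers his inversion theorem for split even quadric cones, and extends it to sheaves and to all nondegenerate quadratic forms in at least three variables.
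\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Basic Problem}
Let $G$ be a split connected reductive group over $\F_q$, with split maximal torus $T$, and let $M\supset T$ be a Levi subgroup. Write $\cP$ for the set of parabolics with Levi factor $M$, and $U,U',\dots$ for the unipotent radicals of $P,P',\ldots\in\cP$. Slipper \cite{Sli} proposed Fourier transforms between the spaces $G/U$, and between their affine closures $\overline{G/U}$, which he calls paraspherical spaces. He proved Fourier inversion for functions on split even quadric cones, which covers the Borel of $\SL_3$ and the Siegel parabolic of $\Sp_4$, and he identified the transform for the $(n-1)+1$ parabolic of $\SL_n$ with a linear one. Two general problems were left open: 1) to show that the transforms form a gluing datum, and 2) to prove Fourier inversion on a natural class of sheaves and functions. We treat both, for arbitrary $G$, $M$ and $q$.

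Recall from \cite{KL} and \cite[Definition 1.1.1]{BezPol} that a \textit{gluing datum} for abelian categories $\mathcal C_i$ consists of right exact functors $F_{ij}:\mathcal C_j\to\mathcal C_i$, with $F_{ii}=\Id$, and morphisms $\nu_{ijk}:F_{ij}F_{jk}\to F_{ik}$. One requires that $\nu_{iik}$ and $\nu_{ijj}$ be identities, and that the two resulting morphisms $F_{ij}F_{jk}F_{kl}\to F_{il}$ agree.

For opposite parabolics, the kernel of \cite{Sli} is built in two steps. One takes the intermediate extension of a $\gamma$-sheaf on $M$ to the Wang monoid $\overline M$, and then pulls back along $G\to\overline M$. This map is not smooth in general, so the order of the steps matters. We reverse it: we pull the $\gamma$-sheaf back to the cell $U'MU$, and then take the intermediate extension to $G$. This gives a kernel $K_{P',P}$ and a transform
\[
\cF_{P',P}:D^b_c(G/U,\Ql)\to D^b_c(G/U',\Ql)
\]
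for every pair $P,P'\in\cP$.\footnote{The formula of \cite{Sli} for a general pair assumes that $P$ and $P'$ induce opposite parabolics in the reductive quotient of the group generated by $U$ and $U'$. This holds for adjacent pairs and for opposite pairs, but not for two Borels of $\SL_3$ at distance two.}

\vspace{3mm}

\textbf{Theorem \ref{Glue}. Parabolic Kazhdan-Laumon.} The functors $\cF_{P',P}$ are right $t$-exact. For any $P,P',P''$, the space of morphisms $K_{P'',P'}*K_{P',P}\to K_{P'',P}$ over $\F_q$ is one-dimensional, and its nonzero elements are isomorphisms when $P'$ lies between $P$ and $P''$. Suitable nonzero elements make the functors $\pH\cF_{P',P}$ into a gluing datum for the categories $\mathrm{Perv}(G/U)$.

\vspace{3mm}

This is \cite[Conjecture 4.1]{Sli} for the corrected kernel. With the original kernel, no gluing datum for $\SL_3$ has invertible composition morphisms along minimal galleries, as that of Kazhdan-Laumon does. In fact, the morphism from the composite of three adjacent transforms to the longest transform must vanish on every skyscraper sheaf (Proposition \ref{SL3}).

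We now give some background. The case $M=T$ is due to Kazhdan-Laumon \cite{KL}; see also \cite{BezPol}. Over local fields, Braverman-Kazhdan constructed normalized intertwiners for $G/U(B)$ and $G/[P,P]$ \cite{BKI,BKIV}. In characteristic zero, recent work treats $\mathcal D$-modules on even quadric cones \cite{SliDR} and quasi-classical intertwiners \cite{GS}.

Our main external input is the acyclicity of $\gamma$-sheaves, conjectured by Braverman-Kazhdan and proved in \cite{CN,Chen,BITV}. We extend it across the boundary of the cell $U'MU$: averaging $K_{P',P}$ over a maximal unipotent subgroup of $M$ gives a Kazhdan-Laumon kernel (Theorem \ref{Av}). We also borrow three techniques. The reduction to Borels through the Springer sheaf goes back to \cite{MV}. The use of the linear Fourier transform to compare $!$- and $*$-direct images follows the treatment of $\gamma$-sheaves on tori in \cite{BK,CN}. The deduction of exactness from such a comparison and Artin's theorem is as in \cite{Lau,BBM}.

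\subsection{Fourier Inversion}
Call a complex on an $M$-variety \textit{regular} if all its $M$-translates have vanishing compactly supported average over $\alpha^\vee(\G_m)N$, for each root $\alpha$ of $G$ outside $M$. Here $N$ is a maximal unipotent subgroup of $M$ normalized by $T$. This is a parabolic version of the regularity condition of Braverman-Polishchuk \cite{BP}. Likewise, call an irreducible representation of $M(\F_q)$ \textit{regular} if it occurs in a Deligne-Lusztig character $R_S^M(\theta)$ such that the Kummer sheaf of $\theta$ is nontrivial along every coroot of $(G,S)$ outside $M$. Let $\cS(P)$ be the sum of the regular isotypic components of the space of functions on $(G/U)(\F_q)$.

\vspace{3mm}

\textbf{Theorems \ref{Inv}, \ref{SlipInv} and \ref{FunInv}.} On regular complexes, and on the spaces $\cS(P)$, we have
\[
\cF_{P'',P'}\circ\cF_{P',P}\cong\cF_{P'',P},\qquad\text{and in particular}\qquad \cF_{P,P'}\circ\cF_{P',P}\cong\Id.
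\]
On these objects $\cF_{P^{\op},P}$ agrees with Slipper's transform between the affine closures, which therefore satisfies Fourier inversion, with $\psi^{-1}$ used in the reverse direction. The space $\cS(P)$ is the largest sum of $M(\F_q)$-isotypic components on which $\cF_{P,P^{\op}}\circ\cF_{P^{\op},P}=\Id$.

\vspace{3mm}

This supplies a class of the kind sought in \cite[Question A]{Sli}. Toward \cite[Question B]{Sli}, we prove a relation with the Radon transform that holds for all sheaves (Proposition \ref{FE}), and deduce a formula for $\cF_{P,P'}\circ\cF_{P',P}$ on all functions. Slipper's transform on the affine closure can satisfy inversion on more than the regular objects, as his examples show. We do not determine the largest such class.

For orthogonal groups, regularity becomes the vanishing of a scalar average, and we get the following extension of \cite[Theorem 6.1]{Sli}.

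\vspace{3mm}

\textbf{Theorem \ref{Quad}.} Let $X$ be the cone of any nondegenerate quadratic form in $n\ge3$ variables over $\F_q$. The Kloosterman Fourier transform satisfies $\cF_X^2(A)\cong A[-2n](-n)$ for every complex $A$ on $X$ with vanishing average under $x\mapsto zx$ (for $n$ even) or $x\mapsto z^2x$ (for $n$ odd), where $z\in\G_m$.

\subsection{Outline}
Section 2 fixes conventions and reviews $\SL_2$. In section 3 we study galleries of Borels, and their interaction with sheaves on $M$.

In section 4 we construct the kernels and compute their averages. Section 5 proves right exactness, and section 6 proves the gluing and inversion theorems.

The remaining sections return to the setting of \cite{Sli}. Section 7 treats affine closures and functions, section 8 treats quadric cones, and section 9 treats $\SL_3$.

\section{Conventions and the Case of \texorpdfstring{$\SL_2$}{SL2}}

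\subsection{Convolution and Averaging}
Let $k=\overline{\F}_q$. Fix $\Ql\simeq\C$ and a nontrivial additive character $\psi$ of $\F_q$. We write $D(Y)=D^b_c(Y_k,\Ql)$, and $\one_Y$ for the constant sheaf. Objects and morphisms are over $k$ unless we say ``over $\F_q$,'' in which case we mean mixed complexes and their morphisms. Weights refer to a model over a finite field. We use \cite{BBD} freely. A formula such as $K(gm)\otimes A(m)$ denotes the evident tensor product of pullbacks, and $\cL_\psi(a)$ is the pullback of the Artin-Schreier sheaf along a function $a$.

Convolution is always taken with compact supports. For a connected unipotent subgroup $H\subset G$, let $e_H=\one_H[2\dim H](\dim H)$. The functor $e_H*-$ is left adjoint to the inclusion of the left $H$-equivariant complexes. We identify
\[
D(G/H)\simeq D(H\backslash G)\simeq e_H*D(G),
\]
first by inversion, and then by pullback followed by $[2\dim H](\dim H)$. Thus $e_H$ is the skyscraper at the base point. For a root $\alpha$, let $e_\alpha=\alpha^\vee_!\one_{\G_m}$. We will constantly use the fact that an $\Ad(M)$-equivariant complex on $G$ commutes, under convolution, with all complexes on $M$.

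Let $\Sigma(P',P)$ be the set of roots of $U$ that are not roots of $U'$. We say that $P'$ lies \textit{between} $P$ and $P''$ if $\Sigma(P'',P)=\Sigma(P'',P')\sqcup\Sigma(P',P)$. With $n=|\Sigma(P',P)|$, the kernel of the Radon transform is
\[
R_{P',P}=e_{U'}*e_U[-n](-n/2).
\]
It is a shifted constant sheaf on $U'U$, and it is perverse of weight $0$ on $U'\backslash G$. If $P'$ lies between $P$ and $P''$, then $R_{P'',P'}*R_{P',P}=R_{P'',P}$. This notation applies in particular to Borels containing $T$.

Fix a Borel $B_M=TN$ of $M$. Let $\cB=M/B_M$, and let $W_M$ be the Weyl group of $M$. Fix also $P_\circ\in\cP$, and let $\epsilon(\alpha)=\pm1$ according as $\alpha$ is positive or negative for the Borel $B_MU(P_\circ)$. These signs arrange that opposite transforms use inverse characters.

If $C$ is an $\Ad(B_M)$-equivariant complex on $G$, let $\Ind C$ be the direct image of the associated complex under the proper map $M\times^{B_M}G\to G$, $(m,g)\mapsto mgm^{-1}$. On equivariant derived categories, $\Ind$ is right adjoint to the forgetful functor. For $F\in D(T)$, the complex $\Ind(e_N*F)$ is the usual parabolic induction to $M$. It is perverse when $F$ is \cite[Theorem 5.4]{BYD}. The Springer sheaf $\Spr=\Ind(e_N)$ has $\delta_1$ as a direct summand. By base change, this gives the following standard lemma.

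\begin{lem}\label{Spr}
Let $M$ act on $Y$, and let $A\in D(Y)$. Then $A$ is a direct summand of $\Spr*A$. The latter is the direct image along $\cB$ of the family of averages $e_{N_b}*A$, where $N_b$ is the conjugate of $N$ given by $b\in\cB$. In particular:
\begin{enumerate}[i)]
\item if $e_N*\delta_m*A=0$ for all $m\in M(k)$, then $A=0$;
\item an $\Ad(M)$-equivariant complex $X$ on $G$ is a direct summand of $\Ind(e_N*X)$.
\end{enumerate}
\end{lem}

\subsection{Adjacent Borels}\label{Adj}
Let $B,B'\supset T$ be Borels with $\Sigma(B',B)=\{\alpha\}$. Write $U_B$, $U_{B'}$ for their unipotent radicals, and $d_0=\dim U_B$. The root $\alpha$ gives a homomorphism with finite kernel
\[
Q=\SL_2\ltimes(U_B\cap U_{B'})\to G.
\]
Let $a:Q\to\A^1$ be $\epsilon(\alpha)$ times the upper left matrix entry. Define $K_{B',B}$ as the direct image of $\cL_\psi(a)[2d_0+2](d_0+1)$, and put
\[
\Phi_\alpha=\alpha^\vee_!\cL_\psi(\epsilon(\alpha)z)[1](1/2).
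\]
The kernel $K_{B',B}$ is $\Ad(T)$-equivariant.

The spaces $U_B\backslash G$ and $U_{B'}\backslash G$ are the complements of the zero sections in two dual rank-two vector bundles over $Q\backslash G$.\footnote{If $Q\to G$ is not injective, $Q\backslash G$ is a quotient stack. The properties of the Fourier-Deligne transform that we use are local on the base in the smooth topology.} If $j,j'$ are the open inclusions, then
\[
K_{B',B}*A=j'^*\FT(j_!A),
\]
where $\FT$ is the Fourier-Deligne transform, normalized by $[2](1)$. This is a $t$-exact equivalence which preserves weights \cite[\S\S1.2--1.3]{Lau}. We record four facts, all valid over $\F_q$.

\begin{enumerate}[label=(S\arabic*)]
\item The functor $K_{B',B}*-$ is right $t$-exact and does not raise weights. If $A$ is perverse, geometrically simple and pure of weight $w$, then the weight $w$ quotient of $\pH(K_{B',B}*A)$ is $j'^*\FT(j_{!*}A)$, which is geometrically simple or zero.
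\item There is a morphism $K_{B,B'}*K_{B',B}\to e_{U_B}$ whose cone is, up to shift and twist, the direct image of $\one_Q$.
\item The restriction of $K_{B',B}$ to the cell $B'B$ is $R_{B',B}*\Phi_\alpha$. Its restriction to the complement is, up to shift and twist, the direct image of $\one_{\{a=0\}}$.
\item $K_{B',B}*R_{B,B'}\cong e_{U_{B'}}*\Phi_\alpha$.
\end{enumerate}

For (S1), note that the cone of $j_!A\to j_{!*}A$ lies in perverse degrees $\le-1$ and has weights $\le w$. For (S2), apply $j'_!j'^*\to\Id$ and linear Fourier inversion to a skyscraper. Fact (S3) is immediate. Fact (S4) holds because $\cL_\psi(g_{11}+xg_{12})$ has no cohomology on the $x$-line unless $g_{12}=0$.

Finally, suppose that $Y\subset Q$ is stable under right multiplication by the diagonal torus of $\SL_2$. Then $\one_Y*e_\alpha\cong\one_Y\otimes R\Gamma_c(\G_m)$, so
\begin{equation}\label{kill}
e_\alpha*A=0\quad\Longrightarrow\quad\one_Y*A=0 .
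\end{equation}
This applies to the constant sheaves in (S2) and (S3).

\subsection{Clean Direct Images}
Given $f:X\to Y$, we say that $C\in D(X)$ is \textit{clean over $Y$} if the natural map $f_!C\to f_*C$ is an isomorphism. The basic example is \cite[Th\'eor\`eme 1.3.1.1]{Lau}:

\begin{enumerate}[label=(F)]
\item If $X\subset\A^n_y\times S$ is closed and $E\in D(X)$, then the complex $\cL_\psi(\sum\xi_iy_i)\otimes E$ on $\A^n_\xi\times X$ is clean over $\A^n_\xi\times S$.
\end{enumerate}

Our transforms will be clean only in certain directions. Suppose that $X$ also carries an invertible function $\omega$. Put $w=(f,\omega):X\to Y\times\G_m$, and let $j:Y\times\G_m\to Y\times\A^1$ be the inclusion. We say that $C$ is \textit{$\omega$-clean over $Y$} if $C$ is clean over $Y\times\G_m$ and $j_!w_!C$ is clean over $Y$. The maps $f_!\to f_*$ are compatible with composition and with smooth base change. Hence cleanness and $\omega$-cleanness both have the following properties.

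\begin{enumerate}[label=(C\arabic*)]
\item The condition passes to direct summands, and is local on $Y$ in the smooth topology.
\item Let $h:X\to X'$ commute with $f$ and $\omega$, and let $C$ be clean over $X'$. Then $C$ satisfies the condition if and only if $h_!C$ does.
\item If $Y\to Y'$ is proper, the condition over $Y$ implies the condition over $Y'$.
\end{enumerate}

\section{Galleries of Borels}

Fix $P,P'\in\cP$, and put $B=B_MU$ and $B'=B_MU'$. Choose a minimal gallery $B=B_0,\dots,B_n=B'$, with unipotent radicals $U_i$, and write $\Sigma(B_i,B_{i-1})=\{\alpha_i\}$. Then $\Sigma(P',P)=\{\alpha_1,\dots,\alpha_n\}$. Put
\[
\bK_i=K_{B_i,B_{i-1}}*\cdots*K_{B_1,B_0},\qquad\bK=\bK_n,\qquad\Phi_T=\Phi_{\alpha_n}*\cdots*\Phi_{\alpha_1},
\]
with $\bK_0=e_{U_0}$. Let $\omega:M\to\G_m$ be the sum of the roots of $U$. It pairs positively with every coroot of $U$.

\subsection{The Bott-Samelson Model}
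Let $Q_i$ and $a_i$ be the objects of section \ref{Adj} for the $i$th step. Let
\[
\mu:Z=Q_n\times^{U_{n-1}}\cdots\times^{U_1}Q_1\to G
\]
be the product map. Then $Z$ is smooth of dimension $d_0+2n$, and
\[
\bK=\mu_!\cL_\psi(a_1+\dots+a_n)[2d_0+2n](d_0+n).
\]

Let $\Omega=U'MU\cong U'U\times M$. By the Bruhat decomposition, $\mu$ maps into $\overline{B'B}$, and $\mu^{-1}(B'B)$ is the locus $a_1\cdots a_n\neq0$. Over $B'B\cong U_nU_0\times T$, the map $\mu$ is a base change of
\[
p:\G_m^n\to T,\qquad p(y)=\textstyle\prod\alpha_i^\vee(y_i).
\]
Since $B'B\cong U'U\times B_M$ is closed in $\Omega$, (S3) gives
\begin{equation}\label{cell}
\bK|_\Omega=R_{B',B}*\Phi_T=R_{P',P}*e_N*\Phi_T .
\end{equation}

\begin{lem}\label{BS}
Let $S$ be any variety.
\begin{enumerate}[a)]
\item The sheaf $\cL_\psi(\sum a_i)$ on $Z$ is clean over $G$.
\item For $A\in D(T\times S)$, the complex $\bK(gt)\otimes A(t,s)$ is $\omega$-clean over $G\times S$.
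\item For $A\in D(M/N\times S)$, the complex $\bK(gm)\otimes A(m,s)$ on $G\times M/N\times S$ is $\omega$-clean over $G\times S$.
\end{enumerate}
The same statements hold for each initial segment of the gallery.
\end{lem}

\begin{proof}
We may assume $n\ge1$. Let $H_i$ be the parabolic generated by $B_{i-1}$ and $B_i$. The variety $\mathbb B=H_n\times^{B_{n-1}}\cdots\times^{B_1}H_1$ is proper over $G$. The map
\[
Z\times T\to\mathbb B,\qquad(g_n,\dots,g_1,t)\mapsto[g_n,\dots,g_1t^{-1}],
\]
is a $\G_m^n$-torsor. The $i$th factor acts by
\[
(g_n,\dots,g_1,t)\mapsto(g_n,\dots,g_{i+1},\,g_ih,\,h^{-1}g_{i-1}h,\dots,h^{-1}g_1h,\,th),\qquad h=\alpha_i^\vee(y_i),
\]
where $h$ is also regarded as an element of $Q_i$. This multiplies $a_i$ by $y_i$ and fixes the other $a_j$.

We claim that the complex $C=\cL_\psi(\sum a_i)\boxtimes A$ on $Z\times T\times S$ is clean over $\mathbb B\times T\times S$, and $\omega$-clean over $\mathbb B\times S$. By (C1) we may trivialize the torsor by pulling it back to $Z\times T$. Then $C$ becomes the base change of
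\[
\cL_\psi\Bigl(\sum\xi_iy_i\Bigr)\otimes A(tp(y),s)\quad\text{on}\quad\A^n_\xi\times\G_m^n\times T\times S
\]
along the smooth map $(a_1,\dots,a_n):Z\to\A^n_\xi$.

All the exponents in $\omega(tp(y))=\omega(t)\prod y_i^{\langle\omega,\alpha_i^\vee\rangle}$ are positive. So this function extends to $\A^n_y$, and its nonvanishing locus is exactly $\G_m^n$. In particular, the graph of $tp(y)$ is closed in $\A^n_y\times T\times S\times T$, and (F) gives the first claim. Next, extend $A(tp(y),s)$ by zero to $\A^n_y\times T\times S$. By (F), its tensor product with $\cL_\psi(\sum\xi_iy_i)$ is clean over $\A^n_\xi\times T\times S$. By (F) for the graph of the extended function, it is also clean over $\A^n_\xi\times T\times S\times\A^1$. Its direct image to the latter space is the complex $j_!w_!$ in the definition of $\omega$-cleanness. So (C2) gives the second claim.

By (C3) we may replace $\mathbb B$ by $G$ in both claims. The direct image of $C$ to $G\times T\times S$ is $\bK(gt)\otimes A(t,s)$, up to shift and twist, so (C2) gives b). The map $Z\times T\to G\times T$ is isomorphic to $\mu\times\id$, so the first claim with $A$ constant gives a).

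For c), choose Zariski-local sections $\tau$ of $M^{\der}\to\cB$. Write $mN=\tau(b)tN$, and replace $g$ by $g\tau(b)$. By b), the complex is $\omega$-clean over $G\times\cB\times S$. Now apply (C3).

We used only the right $N$-equivariance of $\bK$ and the positivity of $\omega$ on the $\alpha_i^\vee$. Both hold for initial segments.
\end{proof}

\subsection{Convolution with Sheaves on the Levi}

\begin{prop}\label{Simple}
Let $A$ be a geometrically simple perverse sheaf on $N\backslash M$, pure of weight $w$ and supported on $\{\omega=1\}$. Then $\bK*A$ is a geometrically simple perverse sheaf on $U_n\backslash G$, pure of weight $w$. It is the intermediate extension of its restriction $R_{P',P}*\Phi_T*A$ to $\Omega$.
\end{prop}

\begin{proof}
Put $A_i=\bK_i*A$. We run the argument first for $A=e_N$, so that $A_i=\bK_i$, and then for general $A$.

In both cases, $A_i[-d_0]$ is the clean direct image to $G$ of a pure perverse sheaf $C_i$. For $A=e_N$, this is Lemma \ref{BS}a), with $C_i$ a shifted Artin-Schreier sheaf. In general, $C_i$ is a shift and twist of the complex $\bK_i(gm)\otimes A(m^{-1})$ on $G\times M/N$. It is pure and perverse by the first case, because its pullback to $G\times M$ is an external product after a change of variables. It is clean over $G\times\G_m$ by Lemma \ref{BS}c). Since $\omega=1$ on its support, it is clean over $G$.

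It follows that $A_i$ is pure of weight $w$. By (S1), it lies in perverse degrees $\le0$. Up to a twist, the Verdier dual of $C_i$ is the same object for $\psi^{-1}$ and the dual of $A$. By cleanness, the dual of $A_i$ therefore lies in degrees $\le0$ too. So $A_i$ is perverse and equals its own weight $w$ quotient. By (S1) and induction, it is geometrically simple or zero.

By \eqref{cell}, $A_n|_\Omega=R_{P',P}*\Phi_T*A$. It remains to see that $\Phi_T*A\ne0$. After pullback to an orbit of $\alpha^\vee$, convolution with $\Phi_\alpha$ is, up to inversion, the functor $j^*\FT j_!$ for $j:\G_m\to\A^1$. If this kills $E$, then $\FT(j_!E)$ is supported at $0$. So $j_!E$ is constant, and hence zero. Thus convolution with each $\Phi_\alpha$ is conservative.
\end{proof}

Taking $A=e_N$, we recover the theorem of Kazhdan-Laumon \cite{KL} that $\bK$ is the intermediate extension of $R_{B',B}*\Phi_T$. In particular, $\bK$ does not depend on the gallery, and we denote it by $K_{B',B}$. The case $M=T$ defines $K_{B',B}$ for all Borels $B,B'\supset T$. We also see that $\Phi_T$ is perverse, geometrically simple and pure of weight $0$. By Lemma \ref{BS}a), it is a clean direct image along $p$, so Verdier duality replaces $\psi$ by $\psi^{-1}$ in $\Phi_T$.

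\subsection{Composition Morphisms for Borels}
We need the gluing of \cite{KL} in a form that includes uniqueness.

\begin{prop}\label{Borel}
Let $B_0,\dots,B_r$ be any Borels containing $T$, and let $X=K_{B_r,B_{r-1}}*\cdots*K_{B_1,B_0}$. Then $X$ lies in perverse degrees $\le0$, and the space of morphisms $X\to K_{B_r,B_0}$ over $\F_q$ is one-dimensional. Let $\nu$ be a nonzero element.
\begin{enumerate}[i)]
\item If $\Sigma(B_r,B_0)=\bigsqcup\Sigma(B_i,B_{i-1})$, then $\nu$ is an isomorphism.
\item If $e_\alpha*A=0$ for all $\alpha\in\bigcup\Sigma(B_i,B_{i-1})$, then $\nu*A$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Inserting minimal galleries, we may assume that consecutive Borels are adjacent. By (S1) and induction, $X$ lies in degrees $\le0$ and has weights $\le0$, and the weight $0$ quotient of $\pH X$ is geometrically simple or zero. A morphism to $K_{B_r,B_0}$ over $\F_q$ factors through this quotient. So the dimension is at most one.

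For each $i$ there is a morphism $K_{B_i,B_{i-1}}*K_{B_{i-1},B_0}\to K_{B_i,B_0}$. If $B_i$ is farther from $B_0$ than $B_{i-1}$ is, the two sides are isomorphic. Otherwise $K_{B_{i-1},B_0}\cong K_{B_{i-1},B_i}*K_{B_i,B_0}$, and we use (S2). The composite $\nu$ of these morphisms satisfies i). It satisfies ii) by \eqref{kill}, since the $e_\alpha$ commute with all the kernels.

To see that $\nu\neq0$, take $A=e_{U_{B_0}}*L$, where $L$ is a Kummer sheaf on $T$ that is nontrivial along every coroot. Then $\nu*A$ is an isomorphism, and $X*A\ne0$ by repeated use of (S2) and \eqref{kill}.
\end{proof}

\section{The Construction of the Fourier Transform}

We keep the notation $P,P',B,B',\bK,\Phi_T,\omega,\Omega$ of section 3.

\subsection{The \texorpdfstring{$\gamma$}{gamma}-sheaf}
The set $\Sigma(P',P)$ and the signs $\epsilon$ on it are $W_M$-invariant. Up to translation by the central element $\prod_{\epsilon(\alpha_i)=-1}\alpha_i^\vee(-1)$ of $M$, the sheaf $\Phi_T$ is the $\gamma$-sheaf on $T$ for the representation $\mathfrak u^\vee/(\mathfrak u^\vee\cap\mathfrak u'^\vee)$ of $M^\vee$. Braverman-Kazhdan \cite{BK} give it a $W_M$-equivariant structure. They define the $\gamma$-sheaf on $M$ as the direct summand
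\[
\Phi=\Phi_{P',P}=\Ind(e_N*\Phi_T)^{W_M}.
\]
It is an $\Ad(M)$-equivariant perverse sheaf over $\F_q$, pure of weight $0$. We use the following known theorem.

\begin{thm}[Acyclicity of $\gamma$-sheaves]\label{Van}
We have $e_N*\Phi\cong e_N*\Phi_T$.
\end{thm}

The identity on $B_M$ is the computation of the parabolic restriction of $\Phi$ in \cite{BK}. The vanishing off $B_M$ was proved by Cheng-Ng\^o \cite{CN} for $\mathrm{GL}_n$, and by Chen \cite{Chen} in almost all characteristics. In general, it follows from the centrality of $\Phi_T$ \cite[Theorem 1.4]{ChenGL} and the proof of Chen's vanishing conjecture in \cite{BITV}; see \cite[\S1.3]{BD}.

Fix a Kummer sheaf on $\G_m$ whose order is finite and exceeds $\langle\omega,\alpha^\vee\rangle$ for all roots $\alpha$. Let $L$ be its pullback to $M$ along $\omega$. Then $L$ is nontrivial along every coroot outside $M$. For $C\in D(G)$, put
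\[
\Lambda(C)=R\Gamma_c(M,C|_M\otimes L).
\]
Note that $\Lambda(C)\to\Lambda(e_N*C)$ is an isomorphism.

\begin{lem}\label{Dual}
The sheaf $\Phi$ is geometrically simple. It is the only simple summand of $\Ind(e_N*\Phi_T)$ on which $H^0\Lambda$ is nonzero, and it occurs once. Its Verdier dual is the $\gamma$-sheaf for $\psi^{-1}$.
\end{lem}

\begin{proof}
Since $\Phi$ is pure, it is geometrically semisimple. It is simple by Theorem \ref{Van} and Lemma \ref{Spr}ii).

We ignore Tate twists. The map $c:M\times^{B_M}B_M\to T$ factors through an affine space bundle of rank $\dim N$ over $T\times\cB$. So, for $F\in D(T)$ and $I(F)=\Ind(e_N*F)$,
\begin{align*}
R\Gamma_c(M,I(F))&=R\Gamma_c(T,F)\otimes H^*(\cB),\\
R\Gamma(M,I(F))&=R\Gamma(T,F)\otimes H^*(\cB)[2\dim N].
\end{align*}
Suppose that $F$ is clean over a point, and that its cohomology is a line in degree $0$. Then $H^0_c(M,I(F))$ and $H^0(M,I(F))$ are both identified with this line. By the projection formula, the natural map between them is a scalar independent of $F$: it is the map induced by $c_!\one\to c_*\one$ in degree $2\dim N$. This scalar is nonzero, because $I(\delta_1)=\Spr$ has the summand $\delta_1$.

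Now take $F=\Phi_T\otimes L$. It satisfies the hypothesis, since $\Phi_T$ is a clean direct image and the Gauss sums involved have nontrivial multiplicative characters. So exactly one simple summand of $I(\Phi_T)$ has $H^0\Lambda\ne0$. It is $\Phi$, because $\Lambda(\Phi)=\Lambda(\Phi_T)$ by Theorem \ref{Van}. As the scalar above is nonzero, we also have $H^0(M,\Phi\otimes L)\ne0$. The dual of $\Phi$ therefore satisfies the same characterization for $\psi^{-1}$ and $L^{-1}$.
\end{proof}

\subsection{The Kernel}

\begin{definition}
The kernel $K_{P',P}$ is the intermediate extension to $U'\backslash G$ of the perverse sheaf $R_{P',P}*\Phi_{P',P}$ on $U'\backslash\Omega$. The Fourier transform $\cF_{P',P}:D(G/U)\to D(G/U')$ is
\[
\cF_{P',P}(A)=K_{P',P}*A.
\]
\end{definition}

The kernel is geometrically simple, pure of weight $0$, right $U$-equivariant and $\Ad(M)$-equivariant. So $\cF_{P',P}$ commutes with the action of $G\times M$. Also $\Phi_{P,P}=\delta_1$ and $K_{P,P}=e_U$, so $\cF_{P,P}=\Id$. For $M=T$ we recover the kernels of section 3.

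\subsection{Averaging the Kernel}

\begin{thm}\label{Av}
The complex $\Ind\bK$ is the intermediate extension of $R_{P',P}*\Ind(e_N*\Phi_T)$ from $\Omega$. In particular, it has $K_{P',P}$ as a direct summand over $\F_q$. The counit $\Ind\bK\to\bK$ induces an isomorphism
\[
e_N*K_{P',P}\cong K_{B',B}.
\]
\end{thm}

\begin{proof}
Let $\cI\subset D(G)$ consist of the complexes supported on $\overline\Omega$ such that every simple constituent of every perverse cohomology sheaf has nonzero restriction to $\Omega$. This subcategory is closed under shifts, cones and direct summands. An object of $\cI$ whose restriction to $\Omega$ is perverse is the intermediate extension of that restriction. By Proposition \ref{Simple} and d\'evissage,
\begin{equation}\label{inI}
\bK*A\in\cI\quad\text{for every mixed complex $A$ on }N\backslash M^{\der}.
\end{equation}

For $w\in W_M$, choose a lift $\dot w\in M^{\der}$, and put $\Delta_{\dot w}=e_N*\delta_{\dot w}*e_N$. This is a shifted constant sheaf on the smooth closed subvariety $N\dot wN$. By Proposition \ref{Simple}, $\bK*\Delta_{\dot w}$ is a shifted intermediate extension from $\Omega$. Inversion on $G$ carries $K_{B',B}$ to the kernel $K_{B,B'}$ for $\psi^{-1}$. So the same proposition, with $P$ and $P'$ exchanged, shows that $\Delta_{\dot w}*\bK$ is also such an extension. The two restrictions to $\Omega$ are $R_{P',P}*\Phi_T*\Delta_{\dot w}$ and $R_{P',P}*\Delta_{\dot w}*\Phi_T$. They are isomorphic because $\Phi_T$ is $W_M$-invariant. Hence
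\[
\Delta_{\dot w}*\bK\cong\bK*\Delta_{\dot w}.
\]

Now stratify $\cB$ by Bruhat cells. This exhibits $e_N*\Ind\bK=e_N*\Ind\bK*e_N$ as an iterated extension of shifts of the complexes
\[
\Delta_{\dot w}*\bK*\Delta_{\dot w^{-1}}\cong\bK*(\Delta_{\dot w}*\Delta_{\dot w^{-1}}).
\]
By \eqref{inI}, we conclude that $e_N*\Ind\bK\in\cI$.

By the decomposition theorem, $\Ind\bK$ is a sum of shifts of simple $\Ad(M)$-equivariant perverse sheaves $X$. Each $e_N*X$ lies in $\cI$, and is nonzero by Lemma \ref{Spr}. Since $\Omega$ is stable under $N$, it follows that $X|_\Omega\ne0$. So $\Ind\bK\in\cI$, and \eqref{cell} gives the first assertion.

Thus $e_N*K_{P',P}$ is a summand of $e_N*\Ind\bK$, and lies in $\cI$. By Theorem \ref{Van} and \eqref{cell}, it agrees with $\bK$ on $\Omega$. So it is isomorphic to $\bK$ over $k$. The morphism $e_N*K_{P',P}\to\bK$ induced by the counit is defined over $\F_q$. It is nonzero, being adjoint to the inclusion of a summand. As both sides are simple, it is an isomorphism.
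\end{proof}

As a first application, we show that $\cF_{P',P}$ inverts the Radon transform up to the $\gamma$-sheaf.

\begin{prop}\label{FE}
Over $\F_q$, we have $K_{P',P}*R_{P,P'}\cong e_{U'}*\Phi_{P',P}$.
\end{prop}

\begin{proof}
Let $X$ be the left side. By Theorem \ref{Av} and repeated use of (S4),
\[
e_N*X\cong\bK*R_{B,B'}\cong e_{U'}*e_N*\Phi_T.
\]
This is a shifted perverse sheaf, so its $\Ad(B_M)$-equivariant structure is unique. By Lemma \ref{Spr}ii), $X=e_{U'}*\Phi'$ for a summand $\Phi'$ of $\Ind(e_N*\Phi_T)$, and $e_N*\Phi'\cong e_N*\Phi_T$. So $\Phi'$ is geometrically simple and $H^0\Lambda(\Phi')\ne0$. By Lemma \ref{Dual}, it is the summand $\Phi$.
\end{proof}

\section{Right Exactness}

Averaging over $N$ is not $t$-exact, so right exactness does not pass directly from Borels to parabolics. We will instead transfer $\omega$-cleanness, and then apply Artin's theorem. Write $K=K_{P',P}$.

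\begin{lem}\label{Nclean}
The complex $K(gu)$ on $G\times N$ is clean over $G$.
\end{lem}

\begin{proof}
Normalize the complex so that it is perverse. By Theorem \ref{Av}, its $!$-direct image is a simple perverse sheaf. By Lemma \ref{Dual} and Verdier duality, so is its $*$-direct image.

Let $\widetilde{\mathcal N}=\{(u,b):b\in\cB,\ u\in N_b\}$. Consider the complex $C=K(gu)$ on $G\times\widetilde{\mathcal N}$, and the projection $h:G\times\widetilde{\mathcal N}\to G\times\cB$. Since $K$ is $\Ad(M)$-equivariant, this family is Zariski-locally constant over $\cB$, with the situation of the lemma as its fiber. So $h_!C\to h_*C$ is a morphism of simple perverse sheaves, up to a common shift. It is either zero or an isomorphism.

Its direct image along $\cB$ is, up to shift and twist, the natural map from the $!$- to the $*$-direct image of $K(gm)\otimes\Spr(m)$ under $G\times M\to G$. On the summand given by $\delta_1\subset\Spr$, this map is the identity of $K$. So it is not zero.
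\end{proof}

\begin{prop}\label{Mclean}
For any variety $S$ and any $A\in D(M\times S)$, the complex $K(gm)\otimes A(m,s)$ is $\omega$-clean over $G\times S$.
\end{prop}

\begin{proof}
Suppose first that $A$ is right $N$-equivariant. We claim that the complex is clean over $G\times M/N\times S$. After the smooth base change $M\to M/N$, it becomes $K(gmu)\otimes A(m,s)$, with $u\in N$ the fiber variable. Replacing $g$ by $gm$ turns this into the external product of $A$ with the complex of Lemma \ref{Nclean}. The claim follows from the K\"unneth formulas for $!$- and $*$-direct images.

By Theorem \ref{Av}, the direct image to $G\times M/N\times S$ is $\bK(gm)\otimes A(m,s)$, up to shift and twist. So Lemma \ref{BS}c) and (C2) settle this case.

In general, apply Lemma \ref{Spr} to the right action of $M$ on $M\times S$. By (C1)--(C3), it suffices to treat the family of averages $A*e_{N_b}$, with parameter space $\cB\times S$. We may work locally on $\cB$. Conjugating $g$ and $m$ by a local section of $M\to\cB$ preserves $K(gm)$ and $\omega(m)$, and reduces us to the first case.
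\end{proof}

\begin{thm}\label{Exact}
The functor $\cF_{P',P}$ is right $t$-exact.
\end{thm}

\begin{proof}
Let $A$ be perverse on $G/U$. As a complex on $G$, the object $(K*A)[-\dim U]$ is the $!$-direct image of a perverse sheaf $C$ on $G\times G/U$. Indeed, $C$ is a shift and twist of $K(gx)\otimes A(xU)$, whose pullback to $G\times G$ is an external product after a change of variables. We must show that this direct image lies in perverse degrees $\le0$.

Let $P$ act on $\A^1$ through $\omega$. Choose a representation $V$ of $G$ with a nonzero vector $v$ on which $P$ acts by $\omega$. Consider
\[
G/U\xrightarrow{\ w\ }G\times^P\G_m\xrightarrow{\ j\ }G\times^P\A^1\xrightarrow{\ b\ }V\xrightarrow{\ \pi\ }\Spec k,\qquad b[g,z]=zgv.
\]
We use the same letters for the products of these maps with $G$. The maps $w$ and $\pi$ are affine, and $b$ is proper. The map $bj$ is quasi-finite, because the reduced stabilizer of the line $kv$ is $P$.

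Over an open set $S\subset G/P$ with a section $\sigma:S\to G$, write $xU=\sigma(s)mU$, and replace $g$ by $g\sigma(s)$. Then $C$ has the form considered in Proposition \ref{Mclean}. Hence $w_!C=w_*C$, and $j_!w_!C$ is clean over $G\times G/P$. By (C3), the latter is clean over $G$. Therefore
\[
(\pi bjw)_!C=(\pi b)_*\,j_!w_!C=\pi_*\,(bj)_!\,w_*C.
\]
The functors $w_*$ and $\pi_*$ are right $t$-exact by Artin's theorem. The functor $(bj)_!$ is right $t$-exact by quasi-finiteness.
\end{proof}

\section{Gluing and Fourier Inversion}

\subsection{Regular Complexes}
In the present notation, a complex $A$ on an $M$-variety is regular if
\[
e_\alpha*e_N*\delta_m*A=0\qquad\text{for all $m\in M(k)$ and all roots $\alpha$ outside $M$.}
\]
By conjugacy, this does not depend on the pair $T\subset B_M$. Regularity is preserved by $!$-direct images and $*$-pullbacks along equivariant maps. It is also preserved by convolution with $\Ad(M)$-equivariant kernels, such as $K_{P',P}$ and $R_{P',P}$. The complex $e_U*L$ is a nonzero regular object of $D(G/U)$.

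\subsection{Composition Morphisms}

\begin{prop}\label{Hom}
Let $P_0,\dots,P_r\in\cP$, and let $X=K_{P_r,P_{r-1}}*\cdots*K_{P_1,P_0}$. The space of morphisms $X\to K_{P_r,P_0}$ over $\F_q$ is one-dimensional. Let $\nu$ be a nonzero element.
\begin{enumerate}[i)]
\item If $\Sigma(P_r,P_0)=\bigsqcup\Sigma(P_i,P_{i-1})$, then $\nu$ is an isomorphism.
\item If $A$ is regular, then $\nu*A$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Put $B_i=B_MU(P_i)$, $K=K_{P_r,P_0}$ and $\bK=K_{B_r,B_0}$. By Theorem \ref{Av},
\[
e_N*X=K_{B_r,B_{r-1}}*\cdots*K_{B_1,B_0},\qquad\Ind\bK=K\oplus K^\perp
\]
for a perverse sheaf $K^\perp$ over $\F_q$. The complex $R\Hom(X,\Ind\bK)$ lies in degrees $\ge0$ by Theorem \ref{Exact}. So does $R\Hom(X,\bK)=R\Hom(e_N*X,\bK)$, by Proposition \ref{Borel}. As $M$ and $B_M$ are connected, equivariant and ordinary morphisms therefore coincide in both cases. Adjunction gives a Frobenius-equivariant isomorphism
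\begin{equation}\label{adj}
\Hom(X,K)\oplus\Hom(X,K^\perp)\cong\Hom(e_N*X,\bK).
\end{equation}
On the first summand it is $\nu\mapsto e_N*\nu$. Since there are no negative Exts, the Frobenius invariants are the morphisms over $\F_q$. On the right they form a line, spanned by the morphism $\nu_B$ of Proposition \ref{Borel}. So $\nu_B$ comes from exactly one of the two summands.

To decide which, apply $\Lambda$. The complex $\Lambda(C)$ is the stalk of $C*L^{-1}$ at the identity. So $\Lambda(\nu_B)$ is an isomorphism by Proposition \ref{Borel}ii). By \eqref{cell}, its target $\Lambda(\bK)$ is a line placed in a single degree. By Theorem \ref{Av} and Lemma \ref{Dual}, $\Lambda(K^\perp)$ vanishes in that degree. Hence the composite $X\to e_N*X\to\bK$ does not factor through $K^\perp$. This proves the first assertion.

The morphism $\nu$ is $\Ad(M)$-equivariant. Let $C$ be its cone, so that $e_N*C$ is the cone of $\nu_B$. In case i), $e_N*C=0$, so $C=0$ by Lemma \ref{Spr}. In case ii), Proposition \ref{Borel}ii) gives
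\[
e_N*\delta_m*C*A=(e_N*C)*(e_N*\delta_m*A)=0
\]
for all $m$. So $C*A=0$ by the same lemma.
\end{proof}

\begin{thm}[Parabolic Kazhdan-Laumon]\label{Glue}
The functors $\cF_{P',P}$ are right $t$-exact. For each triple $P,P',P''\in\cP$ there is a nonzero morphism over $\F_q$,
\[
\nu_{P'',P',P}:K_{P'',P'}*K_{P',P}\to K_{P'',P},
\]
unique up to a scalar. It is an isomorphism if $P'$ lies between $P$ and $P''$. The scalars can be chosen so that these morphisms and the functors $\pH\cF_{P',P}$ form a gluing datum for the categories $\mathrm{Perv}(G/U)$.
\end{thm}

\begin{proof}
By Theorem \ref{Exact} and Proposition \ref{Hom}, only the choice of scalars remains. Note first that any composite of convolutions of nonzero morphisms from Proposition \ref{Hom} is nonzero. Indeed, it is an isomorphism on regular complexes, and the case $P_r=P_0$ shows that no $\cF_{P',P}$ kills a nonzero regular complex.

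Index $\cP$ by letters $i,j,\dots$, and fix one index $0$. Choose nonzero morphisms $\lambda_{ji}:K_{ji}*K_{i0}\to K_{j0}$, with $\lambda_{ii}=\id$. By Proposition \ref{Hom}, there is a unique $\nu_{kji}$ such that
\[
\lambda_{ki}\circ(\nu_{kji}*\id)=\lambda_{kj}\circ(\id*\lambda_{ji}),
\]
and it is nonzero. It is the identity if $k=j$ or $j=i$.

Let $\beta$ be either of the two composites $K_{lk}*K_{kj}*K_{ji}\to K_{li}$. Applying the defining equation twice gives
\[
\lambda_{li}\circ(\beta*\id)=\lambda_{lk}\circ(\id*\lambda_{kj})\circ(\id*\id*\lambda_{ji}).
\]
The map $\beta\mapsto\lambda_{li}\circ(\beta*\id)$ is injective by the first paragraph. So the two composites agree.

Finally, the functors $\pH\cF_{P',P}$ are right exact, and $\pH$ is compatible with composition of right $t$-exact functors.
\end{proof}

\subsection{Inversion}
The group $V=U'\cap U^{\op}$ maps isomorphically onto $U'/(U\cap U')$. So
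\[
R_{P,P'}*R_{P',P}=e_U*\one_V*e_U.
\]
Restriction to $1\in V$ defines a morphism $\eta$ from this complex to $e_U$.

\begin{thm}\label{Inv}
Let $A\in D(G/U)$ be regular.
\begin{enumerate}[i)]
\item The morphism $\cF_{P'',P'}\cF_{P',P}(A)\to\cF_{P'',P}(A)$ is an isomorphism. In particular, $\cF_{P',P}$ and $\cF_{P,P'}$ are inverse equivalences between the categories of regular complexes.
\item The natural morphism $R_{P',P}*\Phi_{P',P}*A\to\cF_{P',P}(A)$ is an isomorphism.
\item The morphism $\eta*A:R_{P,P'}*R_{P',P}*A\to A$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Part i) is Proposition \ref{Hom}ii). In ii) and iii), the morphism comes from an $\Ad(M)$-equivariant morphism of kernels, with cone $C$. As in the proof of Proposition \ref{Hom}, it suffices to show that $e_N*C$ kills every complex that is killed by $e_{\alpha_1},\dots,e_{\alpha_n}$.

In ii), $C$ is the restriction of $K_{P',P}$ to the complement of $\Omega$. So $e_N*C$ is the restriction of $\bK$ to the complement of $B'B$. This is an iterated extension of convolutions of $\Ad(T)$-equivariant kernels, in which at least one factor is $\one_{\{a_i=0\}}$. Now apply \eqref{kill}.

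In iii), filter $V$ by the subgroups $V_i=U_i\cap U_0^{\op}$. Then $V_i\setminus V_{i-1}=U_{-\alpha_i}^\times V_{i-1}$, where $U_{-\alpha_i}^\times$ is the root subgroup without its identity. Recall that $\alpha_i$ is a root of $U_0$, and that $U_{-\alpha_i}$ normalizes $U_{i-1}\cap U_i$. So, up to shift and twist, the contribution of $V_i\setminus V_{i-1}$ to $e_N*C$ is
\[
R_{B_0,B_{i-1}}*\bigl(e_{U_{i-1}}*\one_{U_{-\alpha_i}^\times}*e_{U_{i-1}}\bigr)*R_{B_{i-1},B_0}.
\]
The middle factor comes from the constant sheaf on $\{g_{21}\ne0\}\subset Q_i$. So \eqref{kill} applies again.
\end{proof}

\section{The Wang Monoid and the Slipper Pairing}

\subsection{The Transform on Affine Closures}
Let $\overline M=\Spec k[G]^{U^{\op}\times U}$ be the Wang monoid. It contains $M$ as its group of units \cite{Wang}, and the preimage of $M$ in $G$ is $U^{\op}MU$. The Slipper pairing
\[
\mathfrak S:\overline{G/U}\times\overline{G/U^{\op}}\to\overline M
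\]
extends the map that sends $(gU,hU^{\op})$ to the image of $h^{-1}g$. Take $P_\circ=P$, and let $\mathfrak J$ be the intermediate extension of $\Phi_{P^{\op},P}$ to $\overline M$. The transform $\cF^{\Sl}_{P^{\op},P}$ of \cite[\S4.3]{Sli} is the $!$-integral transform with kernel $\mathfrak S^*\mathfrak J[d](d/2)$, where $d=\dim U$.

We define $\cF^{\Sl}_{P,P^{\op}}$ in the same way from $\Phi_{P,P^{\op}}$. This is Slipper's reverse transform for the character $\psi^{-1}$.\footnote{If $\psi$ is used in both directions, the composite is translation by the central element $\prod\alpha^\vee(-1)$ of $M$, the product being over the roots of $U$. For $\SL_2$ this is the usual $x\mapsto-x$.}

\begin{lem}\label{Bdry}
A regular complex on $\overline{G/U}$ vanishes outside $G/U$. A complex on $\overline M$ that is regular for the right action of $M$ vanishes outside $M$.
\end{lem}

\begin{proof}
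Let $Y$ be either variety, let $A$ be the complex, and let $y$ be a boundary point. Since $k[Y]\subset k[G]^U$, all weights of $T$ on $k[Y]$ lie in the cone
\[
\Gamma=\{\chi:\langle\chi,\beta^\vee\rangle\ge0\text{ for all roots $\beta$ of }U\}.
\]
This cone is $W_M$-stable, and its $M$-dominant elements are $G$-dominant. So every weight in $\Gamma$ is $W_M$-conjugate to a dominant weight. It is therefore the restriction to $T$ of an extremal matrix coefficient in $k[G]^{U^{\op}\times U}$.

Approach $y$ along a curve in the open part, and use the Iwasawa and Cartan decompositions over $k((z))$. After a right translation by $M$, we find that $y$ is a left translate of $\lim_{z\to0}\lambda(z)$, for a cocharacter $\lambda\neq0$ of $T$. In particular, $y$ lies in the fixed locus $Y^\lambda$ of the right action of $\lambda$. Since the limit exists, $\lambda$ is nonnegative on $\Gamma$. So $\lambda=\sum c_\beta\beta^\vee$, where $\beta$ runs over the roots of $U$ and $c_\beta\ge0$. Choose $\alpha$ with $c_\alpha>0$.

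Functions of positive $\lambda$-weight vanish on $Y^\lambda$, and a weight in $\Gamma$ orthogonal to $\lambda$ is orthogonal to $\alpha^\vee$. So $\alpha^\vee(\G_m)$ acts trivially on $Y^\lambda$. The unipotent subgroup $N_\lambda\subset M$ generated by the root subgroups that raise $\lambda$-weights also acts trivially on $Y^\lambda$.

The centralizer $M_\lambda$ of $\lambda$ in $M$ preserves $Y^\lambda$. Let $N'$ be a maximal unipotent subgroup of $M_\lambda$ normalized by $T$. Then $N'N_\lambda$ is a maximal unipotent subgroup of $M$. Regularity therefore gives
\[
R\Gamma_c(\G_m)\otimes\bigl(e_{N'}*\delta_m*A|_{Y^\lambda}\bigr)=0\qquad\text{for all }m\in M_\lambda(k).
\]
By Lemma \ref{Spr} for $M_\lambda$, we get $A|_{Y^\lambda}=0$.
\end{proof}

Thus extension by zero identifies the regular complexes on $G/U$ with those on $\overline{G/U}$.

\begin{thm}\label{SlipInv}
For every regular complex $A$ on $\overline{G/U}$, there are natural isomorphisms
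\[
\cF^{\Sl}_{P^{\op},P}(A)\cong\cF_{P^{\op},P}(A),\qquad\cF^{\Sl}_{P,P^{\op}}\cF^{\Sl}_{P^{\op},P}(A)\cong A.
\]
They are defined over $\F_q$ when $A$ is.
\end{thm}

\begin{proof}
We have $\mathfrak S(xm,ym)=m^{-1}\mathfrak S(x,y)m$, and $\mathfrak J$ is $\Ad(M)$-equivariant. So $\cF^{\Sl}_{P^{\op},P}$ commutes with convolution by complexes on $M$, and preserves regularity. By Lemma \ref{Bdry}, both $A$ and its transform vanish on the boundary.

Fix $y\in G/U^{\op}$. The map $\mathfrak S(-,y):G/U\to\overline M$ is right $M$-equivariant. So $\mathfrak S(-,y)_!A$ is regular, and vanishes outside $M$. Hence the transform is unchanged if we replace $\mathfrak J$ by the extension by zero of $\Phi_{P^{\op},P}$. The resulting functor is convolution with $R_{P^{\op},P}*\Phi_{P^{\op},P}$. Theorem \ref{Inv}ii) gives the first isomorphism. The same argument applies to the reverse transform, and Theorem \ref{Inv}i) gives the second.
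\end{proof}

\subsection{Function Spaces}
We use the same symbols for the operators on functions given by traces of Frobenius. Let $\gamma_{P',P}$ denote convolution with the trace function of $\Phi_{P',P}$.

We need two known facts. Let $S$ be a rational maximal torus of $M$. Let $\theta$ be a character of $S(\F_q)$, with Kummer sheaf $\cL_\theta$.
\begin{enumerate}[1)]
\item The parabolic induction of $\cL_\theta$ to $M$ has a model over $\F_q$ whose trace function is a nonzero multiple of $R_S^M(\theta)$. This is due to Lusztig \cite{Lus} for large $q$, and to Shoji \cite{Sho} in general.
\item On each irreducible constituent of $R_S^M(\theta)$, the operator $\gamma_{P',P}$ is $\pm q^{-n/2}$ times the Gauss sum of $\theta^{\pm1}\circ p$ on the corresponding form of $\G_m^n$ \cite[Theorem 1.0.2]{LL}. So its absolute value is $q^{-m/2}$, where $m$ is the number of roots in $\Sigma(P',P)$ along whose coroots $\cL_\theta$ is trivial. Here we identify $S$ with $T$ by conjugation in $M(k)$.
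\end{enumerate}
Every irreducible representation of $M(\F_q)$ occurs in some $R^M_S(\theta)$ \cite{DL}.

\begin{thm}\label{FunInv}
\leavevmode
\begin{enumerate}[i)]
\item The operators $\cF_{P',P}$ map $\cS(P)$ to $\cS(P')$, and satisfy $\cF_{P'',P'}\cF_{P',P}=\cF_{P'',P}$ there. On $\cS(P)$ we also have $\cF^{\Sl}_{P^{\op},P}=\cF_{P^{\op},P}$ and $\cF^{\Sl}_{P,P^{\op}}\cF^{\Sl}_{P^{\op},P}=\Id$.
\item On all functions on $(G/U)(\F_q)$,
\[
\cF_{P',P}=\gamma_{P',P}R_{P,P'}^{-1},\qquad\cF_{P,P'}\cF_{P',P}=\gamma_{P,P'}\gamma_{P',P}\,(R_{P,P'}R_{P',P})^{-1}.
\]
\item If an irreducible representation $\pi$ of $M(\F_q)$ is not regular, then $\cF_{P,P^{\op}}\cF_{P^{\op},P}$ is not the identity on the $\pi$-isotypic component.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\cL_\theta$ is nontrivial along all coroots outside $M$, and let $E$ be its parabolic induction. Work over $k$, with $S=T$. As in the proof of Theorem \ref{Av}, $e_N*E$ is an iterated extension of shifts of
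\[
\Delta_{\dot w}*\cL_\theta*\Delta_{\dot w^{-1}}\cong(w\cL_\theta)*\Delta_{\dot w}*\Delta_{\dot w^{-1}}.
\]
So $e_\alpha*e_N*E=0$ for all $\alpha$ outside $M$. Since $E$ commutes with each $\delta_m$, the complex $E*A$ is regular for every $A$.

Convolution with $R_S^M(\theta)$ is a nonzero scalar on the isotypic component dual to each of its constituents, and regularity is stable under duality. Letting $A$ run over skyscrapers, we see that $\cS(P)$ lies in the span of the trace functions of regular complexes. Now i) follows from Theorems \ref{Inv} and \ref{SlipInv}.

By Proposition \ref{FE}, $\cF_{P',P}R_{P,P'}=\gamma_{P',P}$. The right side is invertible by fact 2), and the two function spaces have the same dimension. This gives ii).

For iii), take $P'=P^{\op}$. Since $U^{\op}\cap P=1$, the kernel $R_{P,P'}*R_{P',P}$ agrees with $e_U$ on $P$. So the operators $x\circ R_{P,P'}R_{P',P}$ and $x$ have the same trace, for each $x\in M(\F_q)$. It follows that the eigenvalues of $R_{P,P'}R_{P',P}$ on each isotypic component have mean $1$. If inversion holds on the $\pi$-isotypic component, then by ii) and fact 2) these eigenvalues all have absolute value $q^{-m}$. Hence $m=0$, and $\pi$ is regular.
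\end{proof}

\section{The Kloosterman Fourier Transform on Quadric Cones}

Let $W$ be a quadratic space over $\F_q$ of dimension $n\ge3$, with polar form $\langle-,-\rangle$. We assume that it is nondegenerate, in the sense that its projective quadric is smooth. Let $X\subset W$ be the isotropic cone. Let $\Kl$ be the $!$-direct image of $\cL_\psi(ct+t^{-1})$ under $\A^1_c\times\G_m\to\A^1_c$, with no shift. Its trace function is the Kloosterman sum. Define $\cF_X:D(X)\to D(X)$ as the $!$-integral transform with kernel $\Kl(\langle x,y\rangle)$.

Let $z\in\G_m$ act on $X$ by $x\mapsto zx$ if $n$ is even, and by $x\mapsto z^2x$ if $n$ is odd. Extending the terminology of \cite{Sli}, we call a complex or a function \textit{special} if its average under this action vanishes. A special complex vanishes at the origin. Its average under $x\mapsto zx$ vanishes for either parity, because $\one_{\G_m}$ is a summand of its direct image under squaring.

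\begin{thm}\label{Quad}
The transform $\cF_X$ preserves special complexes, and for every special $A$,
\[
\cF_X^2(A)\cong A[-2n](-n).
\]
The isomorphism is defined over $\F_q$ when $A$ is. In particular, $\cF_X^2(f)=q^nf$ for every special function $f$.
\end{thm}

\begin{proof}
Let $\rho$ be the $!$-integral transform on $X\setminus\{0\}$ with kernel $\one_{\{\langle x,y\rangle=1\}}$. For fixed $y$, the locus $\langle x,y\rangle=1$ is an affine space of dimension $n-2$. So restricting the kernel of $\rho^2$ to the diagonal gives a morphism over $\F_q$,
\begin{equation}\label{rho}
\rho^2(A)\to A[4-2n](2-n).
\end{equation}
We claim that it is an isomorphism for special $A$.

To check this we may extend the field, and assume that $W$ is split. Choose a hyperbolic pair $v,v'$. Let $P,P'$ be the stabilizers of the lines $kv,kv'$ in $G=\SO(W)$, so that $M=\G_m\times\SO_{n-2}$. The group $U'$ acts simply transitively on $\{x\in X:\langle x,v'\rangle=1\}$, and symmetrically for $U$. So pullback along $gU\mapsto gv$ and $gU'\mapsto gv'$ turns $\rho$ into the Radon transforms, and \eqref{rho} into $\eta$, up to shift and twist.

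The factor $\SO_{n-2}$ acts along the fibers of these maps. The coroots outside $M$ project to $z\mapsto z^{\pm1}$ in $\G_m$, except that for odd $n$ one pair projects to $z\mapsto z^{\pm2}$. So the pullback of a special complex is regular. The claim follows from Theorem \ref{Inv}iii).

For fixed $y$, the locus $\langle x,y\rangle=0$ is stable under scaling, and the kernel of $\cF_X$ is constant on it. So it contributes nothing when $A$ is special. Therefore
\[
\cF_X(A)=\Kl*\rho(A),
\]
where $*$ now denotes convolution for the action $x\mapsto zx$. Let $\iota$ be inversion on $\G_m$. Since $\rho$ intertwines $z$ with $z^{-1}$, the complex $\cF_X(A)$ is special, and
\[
\cF_X^2(A)=\Kl*\iota^*\Kl*\rho^2(A).
\]

On $\G_m$ we have $\Kl=\cL_\psi*\cL_\psi$. The complex $\cL_\psi*\iota^*\cL_\psi$ is the direct image of $\cL_\psi((c+1)t)$ along $t\in\G_m$. Letting $t$ range over $\A^1$ gives a morphism from it to $\delta_{-1}[-2](-1)$, with constant cone. So convolution with $\Kl*\iota^*\Kl$ acts on special complexes as $[-4](-2)$. Together with \eqref{rho}, this proves the statement for sheaves.

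Finally, the special functions are spanned by multiplicative characters $\chi$ on punctured rational lines, with $\chi\ne1$ for even $n$ and $\chi^2\ne1$ for odd $n$. These are trace functions of special sheaves.
\end{proof}

\section{The Case of \texorpdfstring{$\SL_3$}{SL3}}

We finish by showing that the kernel of \cite{Sli} has to be modified in Theorem \ref{Glue}. Let $G=\SL_3$ and $M=T$. Let $B_0,B_1,B_2,B_3$ be a minimal gallery from the upper to the lower triangular Borel, and take $P_\circ=B_0$. The three adjacent kernels of \cite{Sli} are those of section \ref{Adj}, and their convolution is $\bK=K_{B_3,B_0}$.

By \cite[\S7.3]{Sli}, the longest kernel proposed there is, as a complex on $G$ and up to shift and twist,
\[
K^{\Sl}=f^*\mathcal K[8],\qquad f(g)=g_{11}+(g_{11}g_{22}-g_{12}g_{21}).
\]
Here $\mathcal K[1]$ is the intermediate extension to $\A^1$ of the rank-two Kloosterman sheaf, so $\mathcal K$ is an ordinary sheaf. We normalize $\bK$ to be perverse on $G$. The two kernels agree on the big cell, so $\bK$ is the intermediate extension of the restriction of $K^{\Sl}$ to it.

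\begin{prop}\label{SL3}
The complex $K^{\Sl}$ is perverse, and $\Hom(\bK,K^{\Sl})=0$. Consequently, every morphism
\[
\pH\cF_{B_3,B_2}\circ\pH\cF_{B_2,B_1}\circ\pH\cF_{B_1,B_0}\to\pH\cF^{\Sl}_{B_3,B_0}
\]
of functors between the open parts vanishes on skyscraper sheaves, although neither functor does.
\end{prop}

\begin{proof}
Since $\dim G=8$, the complex $K^{\Sl}$ lies in perverse degrees $\le0$. It is also the restriction of the perverse sheaf $\one_G[8]\boxtimes\mathcal K[1]$ to a hypersurface, the graph of $f$, shifted by $[-1]$. So it lies in degrees $\ge0$.

Let $j$ be the inclusion of a dense open subset of the big cell on which $f^*\mathcal K$ is lisse. The lowest ordinary cohomology sheaf of $\bK$ is the underived direct image $j_*j^*f^*\mathcal K$. So there is a morphism $K^{\Sl}\to\bK$ that is generically an isomorphism.

Suppose that $\bK\to K^{\Sl}$ is nonzero. Since $\bK$ is simple, this morphism is injective, and so it is generically an isomorphism too. The composite is then an automorphism of $\bK$. Thus $\bK$ is a direct summand of $K^{\Sl}$, and all its stalks lie in a single degree.

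We now exhibit a stalk for which this fails. A point of each of the four spaces $G/U_i$ is a nonzero vector together with a nonzero covector that annihilates it. As in \cite[\S7.4]{Sli}, the three adjacent transforms pass through the points
\[
(c_1,r_3),\qquad(c_2,r_3),\qquad(c_2,r_1),\qquad(c_3,r_1).
\]
Up to shift, the stalk of the composite kernel at $((c_1,r_3),(c_3,r_1))$ is the compactly supported cohomology of
\[
\cL_\psi\left(\pm\frac{c_1\times c_2}{r_3}\pm\frac{r_3\times r_1}{c_2}\pm\frac{c_2\times c_3}{r_1}\right)
\]
on the variety of nonzero $c_2\in r_1^\perp\cap r_3^\perp$. The signs are fixed, and their values do not matter here. Take $r_1=r_3$ and $c_3=\pm c_1$, with the sign chosen so that the first and third terms cancel. The second term is zero. So the stalk is $R\Gamma_c(\A^2\setminus\{0\})$, which is nonzero in two degrees. This is a contradiction.

For the last assertion, note that the two functors send a skyscraper to corresponding translates of $\bK$ and $K^{\Sl}$.
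\end{proof}

\noindent\textbf{Remark}. Right exact functors with $F_{ii}=\Id$ always satisfy the axioms of a gluing datum if one sets $\nu_{ijk}=0$ whenever $i\ne j\ne k$. We read \cite[Conjecture 4.1]{Sli} as asking for a datum like that of \cite{KL}, whose composition morphisms are isomorphisms along minimal galleries. Proposition \ref{SL3} rules this out for the kernel pulled back from the Wang monoid, and Theorem \ref{Glue} establishes it for the kernel $K_{P',P}$.

\end{document}
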